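\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\berg}{b}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Bergman class of a Koenigs map]{On the Bergman class and the mean growth of a Koenigs map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Koenigs map, Bergman space, integral means, composition operator, essential spectral radius, angular derivative.}
\subjclass[2020]{Primary: 30D05, 30H20; Secondary: 47B33, 30J05.}

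\begin{document}

\begin{abstract}
Let $\sigma$ be the Koenigs map of a holomorphic self-map $\varphi$ of the unit disk with an attracting, but not superattracting, fixed point. The Hardy spaces containing $\sigma$ were determined by Bourdon and Shapiro and by Poggi-Corradini. If $\varphi$ is inner there are none, and Poggi-Corradini asked how fast $\sigma$ can grow in that case. We determine, for every $\varphi$, exactly which weighted Bergman spaces contain $\sigma$, the critical exponent included, and we prove that the normalized iterates converge in each of them. We also show that all integral means of $\sigma$ have an exact order of growth, given by a pressure equation for the angular derivatives of the iterates.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the size of the solution of Schr\"oder's equation in the unit disk $\D$. We call a holomorphic map $\varphi\colon\D\to\D$ a \emph{Schr\"oder map} if $\varphi(0)=0$ and $\lambda=\varphi'(0)$ satisfies $0<\abs{\lambda}<1$. Let $\varphi_n$ be its $n$-th iterate, with $\varphi_0(z)=z$. By Koenigs' theorem \cite[Chapter 6]{Shapiro-Book}, the normalized iterates $\varphi_n/\lambda^n$ converge locally uniformly to a holomorphic function $\sigma$, the \emph{Koenigs map} of $\varphi$, and
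$$\sigma\circ\varphi=\lambda\sigma,\qquad \sigma(0)=0,\qquad \sigma'(0)=1.$$
Up to constant factors, the powers of $\sigma$ are the only eigenfunctions of the composition operator $C_\varphi f=f\circ\varphi$.

Let $m$ be the normalized length measure on $\T=\partial\D$ and let $A$ be the area measure. For $0<p<+\infty$, $\alpha>-1$, and a continuous function $f$ on $\D$, set
$$M_p^p(r,f)=\int_\T\abs{f(r\zeta)}^p\,dm(\zeta),\qquad dA_\alpha(z)=\frac{\alpha+1}{\pi}(1-\abs{z}^2)^\alpha\,dA(z).$$
A holomorphic function $f$ is in the Hardy space $H^p$ if $M_p(r,f)$ is bounded, and in the weighted Bergman space $A^p_\alpha$ if $f\in L^p(A_\alpha)$. We write $r_e(C_\varphi;X)$ for the essential spectral radius of $C_\varphi$ on a space $X$.

The Hardy class of $\sigma$ is completely understood:
\begin{equation}\label{eq:hardy}
\sigma\in H^p\quad\Longleftrightarrow\quad \abs{\lambda}^p>r_e(C_\varphi;H^2)^2.
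\end{equation}
Bourdon and Shapiro \cite{BS} proved that the condition is sufficient and conjectured that it is necessary. Poggi-Corradini \cite{PC-Hardy} proved their conjecture. He then showed in \cite{PC-Norm} that $\varphi_n/\lambda^n\to\sigma$ in $H^p$ whenever $\sigma\in H^p$, extending a result of Bourdon for univalent maps.

If $\varphi$ is inner, for instance a finite Blaschke product, then $\sigma$ is not even in the Nevanlinna class \cite{BS}. In \cite{PC-Norm}, Poggi-Corradini asked how bad the growth of $\sigma$ can be in this case. As a partial answer, he proved that $\sigma$ always belongs to some Bergman space. The maximum modulus of $\sigma$ was studied by Bourdon \cite{Bourdon}. For univalent $\varphi$, the critical Bergman exponents can be read from \eqref{eq:hardy}, because the Hardy and Bergman numbers of a conformal map agree \cite{KK}; see also \cite{PC-Angular}. For general $\varphi$, spectral theory shows that $\sigma^k\in A^2_\alpha$ if $\abs{\lambda}^k>r_e(C_\varphi;A^2_\alpha)$; see \cite{ACC,MS}. To the best of our knowledge, the converse, and hence the exact Bergman class of $\sigma$, has remained open.

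Our first result settles this problem for all Schr\"oder maps. It uses the following quantity.

\begin{definition}\label{def:pressure}
For a holomorphic map $F\colon\D\to\D$ with $F(0)=0$ and for $\gamma>1$, let
$$\Lambda_\gamma(F)=\sup_{\zeta\in\T}\ \sum_{F(\xi)=\zeta}\abs{F'(\xi)}^{-\gamma}.$$
The sum is over the points $\xi\in\T$ where $F$ has angular limit $\zeta$ and a finite angular derivative. The \emph{pressure} of a Schr\"oder map $\varphi$ is
$$P(\gamma)=\lim_{n\to\infty}\frac1n\log\Lambda_\gamma(\varphi_n)\in[-\infty,0].$$
\end{definition}
The limit exists; see Subsection \ref{subsec:clark}. For a finite Blaschke product, $P(\gamma)$ is the usual topological pressure of $-\gamma\log\abs{\varphi'}$ on $\T$. For the thermodynamic formalism of inner functions we refer to \cite{IU}.

\begin{theorem}\label{thm:bergman}
Let $\varphi$ be a Schr\"oder map, $0<p<+\infty$, and $\alpha>-1$. The following are equivalent:\\
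{\rm (a)} $\sigma\in A^p_\alpha$.\\
{\rm (b)} $\varphi_n/\lambda^n\to\sigma$ in $A^p_\alpha$.\\
{\rm (c)} $\abs{\lambda}^p>r_e(C_\varphi;A^2_\alpha)^2$.\\
{\rm (d)} $p\log\abs{\lambda}>P(\alpha+2)$.
\end{theorem}
In particular, $\sigma$ never belongs to the critical space. Moreover, the eigenvalues of $C_\varphi$ on $A^2_\alpha$ are exactly the powers $\lambda^k$ whose modulus exceeds the essential spectral radius. The equivalence of (a) and (b) holds for every radial weight; see Corollary \ref{cor:convergence}.

The second result describes the growth of $\sigma$ on each circle.

\begin{theorem}\label{thm:means}
Let $\varphi$ be a Schr\"oder map and $0<p<+\infty$. Set
$$\beta(p)=\inf\{x>0: P(1+x)<p\log\abs{\lambda}\}.$$
Then $\beta(p)$ is finite and
$$\lim_{r\to1^-}\frac{\log M_p^p(r,\sigma)}{-\log(1-r)}=\beta(p).$$
Moreover, there is $c>0$ such that $M_p^p(r,\sigma)\ge c\,(1-r)^{-\beta(p)}$ for all $r\in[1/2,1)$. If $\beta(p)>0$, then $P(1+\beta(p))=p\log\abs{\lambda}$.
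\end{theorem}

Finally, we bound the growth in terms of the multiplier alone. With the notation of \cite{BCZ}, let $\berg_\alpha(\sigma)=\sup\{p>0:\sigma\in A^p_\alpha\}$. By Theorem \ref{thm:bergman},
\begin{equation}\label{eq:balpha}
\berg_\alpha(\sigma)=\frac{P(\alpha+2)}{\log\abs{\lambda}}.
\end{equation}

\begin{theorem}\label{thm:universal}
Let $\varphi$ be a Schr\"oder map, $a=\abs{\lambda}$, $\kappa=(1+a)/2$, and $\alpha>-1$.\\
{\rm (a)} We have
$$\berg_\alpha(\sigma)\ge\frac{\log\left(\kappa^{\alpha+2}+(1-\kappa)^{\alpha+2}\right)}{\log a}.$$
In particular, $\sigma\in A^p_0$ whenever $a^p>(1+a^2)/2$.\\
{\rm (b)} For the Blaschke product $B(z)=z(z+a)/(1+az)$, the quotient of the two sides of the inequality in {\rm (a)} tends to $1$ both as $a\to0^+$ and as $a\to1^-$.
\end{theorem}

Section \ref{sec:preliminaries} collects the known results that we use. In Section \ref{sec:entrance} we compare $\sigma$ with the time that an orbit needs to come close to the origin. Section \ref{sec:essential} contains two estimates for essential norms. The three theorems are proved in Sections \ref{sec:proof1}--\ref{sec:proof3}, and Section \ref{sec:problems} lists some remaining questions.


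\section{Preliminaries}\label{sec:preliminaries}
From now on, $\varphi$ is a Schr\"oder map, $a=\abs{\lambda}$, and $\gamma=\alpha+2$. The symbol $\norm{\cdot}$ denotes the norm of $A^2_\alpha$ or of an operator on it. Unless stated otherwise, the positive constants $c,C$ depend only on $\varphi$, $p$, and $\alpha$, and they may change from line to line.

\subsection{The Koenigs map near the origin}
Fix $\delta\in(0,1/8]$ such that
\begin{equation}\label{eq:local}
\abs{w}/2\le\abs{\sigma(w)}\le2\abs{w},\qquad \abs{\sigma'(w)}\ge1/2,\qquad \text{for }\abs{w}\le\delta.
\end{equation}
Since $\varphi_n/\lambda^n$ converges locally uniformly, there is $C_0\ge1$ with
\begin{equation}\label{eq:C0}
\abs{\varphi_n(w)}\le C_0a^n,\qquad \abs{w}\le2\delta,\ n\ge0.
\end{equation}
The means $M_p(r,\sigma)$ increase with $r$. Also, $M_p(r,\sigma)\ge r$, because $\abs{\sigma(z)/z}^p$ is subharmonic and equals $1$ at the origin.

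\subsection{Hyperbolic distance and Bergman norms}
Let $\rho$ be the hyperbolic distance in $\D$, normalized by $\rho(0,r)=\log\frac{1+r}{1-r}$. Let $\Delta(u)=\{z:\rho(z,u)<1/2\}$ and $T_u(w)=(u+w)/(1+\overline uw)$. We use the following standard facts. If $\rho(z,u)\le1$, then $1-\abs{z}$ and $1-\abs{u}$ are comparable and $\abs{z-u}\le C(1-\abs{u})$, with absolute constants. For $f$ holomorphic in $\D$, $u\in\D$, and $G\colon\D\to\D$ holomorphic,
\begin{align}
(1-\abs{u})^\gamma\abs{f(u)}^2&\le C\int_{\Delta(u)}\abs{f}^2\,dA_\alpha,\label{eq:submean}\\
\norm{f\circ T_u}^2&=\int_\D\abs{f(z)}^2\left(\frac{1-\abs{u}^2}{\abs{1-\overline uz}^2}\right)^{\gamma}dA_\alpha(z),\label{eq:jacobian}\\
\norm{f\circ G}^2&\le\left(\frac{1+\abs{G(0)}}{1-\abs{G(0)}}\right)^{\gamma}\norm{f}^2,\label{eq:subordination}
\end{align}
where $C$ depends only on $\alpha$; see \cite{CM}.

\subsection{Counting functions}
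Let $F$ be holomorphic and non-constant in $\D$, with $F(0)=0$. The Hardy--Stein form of the Littlewood--Paley identity is
\begin{equation}\label{eq:hardy-stein}
M_p^p(r,F)=\frac{p^2}{2\pi}\int_{\abs{z}<r}\abs{F(z)}^{p-2}\abs{F'(z)}^2\log\frac r{\abs{z}}\,dA(z).
\end{equation}
For $w\ne0$, let $z_j(w)$ be the preimages of $w$ under $F$, repeated according to multiplicity. Set $N_F(r,w)=\sum_j\log^+(r/\abs{z_j(w)})$. Integrating Jensen's formula over $\abs{w}=t$ gives Cartan's identity
\begin{equation}\label{eq:cartan}
\frac1{2\pi}\int_0^{2\pi}N_F(r,te^{i\theta})\,d\theta=\int_\T\log^+\frac{\abs{F(r\zeta)}}{t}\,dm(\zeta),\qquad t>0.
\end{equation}
Let $g(z,u)=\log\abs{(1-\overline uz)/(z-u)}$ be the Green function of $\D$. If $F(\D)\subset\D$, Littlewood's inequality \cite[Chapter 10]{Shapiro-Book}, applied to $F\circ T_z$, gives
\begin{equation}\label{eq:littlewood}
\sum_jg(z,z_j(w))\le g(F(z),w),\qquad z\in\D.
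\end{equation}

\subsection{Angular derivatives and Clark measures}\label{subsec:clark}
Write $\Pi(z,\xi)=(1-\abs{z}^2)/\abs{\xi-z}^2$ for the Poisson kernel. Let $F\colon\D\to\D$ be holomorphic with $F(0)=0$. For each $\zeta\in\T$, there is a unique probability measure $\nu_\zeta$ on $\T$ such that
\begin{equation}\label{eq:clark}
\Pi(F(z),\zeta)=\int_\T\Pi(z,\xi)\,d\nu_\zeta(\xi),\qquad z\in\D.
\end{equation}
The measure $\nu_\zeta$ has an atom at $\xi$ if and only if $F$ has angular limit $\zeta$ and a finite angular derivative at $\xi$. In that case $\nu_\zeta(\{\xi\})=1/\abs{F'(\xi)}$; see \cite[Chapter 9]{CMR}. Therefore,
\begin{equation}\label{eq:Lambda-atoms}
\Lambda_\gamma(F)=\sup_{\zeta\in\T}\sum_{\xi\in\T}\nu_\zeta(\{\xi\})^\gamma\le1.
\end{equation}

Let $G$ be another self-map fixing $0$. Then
$$\frac{1-\abs{F(G(z))}}{1-\abs{z}}=\frac{1-\abs{F(G(z))}}{1-\abs{G(z)}}\cdot\frac{1-\abs{G(z)}}{1-\abs{z}},$$
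and both factors are at least $1$. By the Julia--Carath\'eodory theorem, if $F\circ G$ has a finite angular derivative at $\xi$, then so do $G$ at $\xi$ and $F$ at $G(\xi)$, and the chain rule holds. Thus $\Lambda_\gamma(F\circ G)\le\Lambda_\gamma(F)\Lambda_\gamma(G)$. By Fekete's lemma, the limit in Definition \ref{def:pressure} exists and
\begin{equation}\label{eq:P-one-step}
P(\gamma)\le\log\Lambda_\gamma(\varphi).
\end{equation}

Let $d_n$ be the infimum of the moduli of the finite angular derivatives of $\varphi_n$, with $d_n=+\infty$ if there are none. By the chain rule, $d_{n+k}\ge d_nd_k$, so $\chi=\lim_n\frac1n\log d_n$ exists in $[0,+\infty]$. From \eqref{eq:Lambda-atoms} we get $d_n^{-\gamma}\le\Lambda_\gamma(\varphi_n)\le d_n^{1-\gamma}$. Hence
\begin{equation}\label{eq:chi}
(\gamma-1)\chi\le-P(\gamma)\le\gamma\chi.
\end{equation}
So either $P\equiv-\infty$ or $P$ is finite on $(1,+\infty)$. In the second case $P$ is convex, by H\"older's inequality, and therefore continuous.

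\subsection{Essential norm and essential spectral radius}
The essential norm $\norm{T}_e$ of an operator is its distance to the compact operators, and
\begin{equation}\label{eq:re}
r_e(T)=\lim_n\norm{T^n}_e^{1/n}=\inf_n\norm{T^n}_e^{1/n}.
\end{equation}
Every point of the spectrum of $T$ with modulus greater than $r_e(T)$ is an eigenvalue. We need the following estimate of Shapiro.

\begin{theorem}[{\cite[Section 6]{Shapiro-Ess}}]\label{thm:shapiro}
Let $F\colon\D\to\D$ be holomorphic and non-constant. There is a constant $C$, depending only on $\alpha$, such that on $A^2_\alpha$,
$$\norm{C_F}_e^2\le C\limsup_{\abs{w}\to1}\sum_j\left(\frac{\log\abs{z_j(w)}}{\log\abs{w}}\right)^{\gamma}.$$
\end{theorem}


\section{The entrance time}\label{sec:entrance}
For $z\in\D$, define
$$\tau(z)=\min\{n\ge0:\abs{\varphi_n(z)}\le2\delta\},\qquad \sigma^*(z)=\sup_{n\ge0}\frac{\abs{\varphi_n(z)}}{a^n}.$$
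The function $\tau$ is bounded on compact subsets of $\D$. By Schwarz's lemma, $\abs{\varphi_n(z)}$ decreases with $n$, so that
$$E_n:=\{z:\tau(z)>n\}=\{z:\abs{\varphi_n(z)}>2\delta\}.$$
We have
\begin{equation}\label{eq:pointwise}
\abs{\sigma(z)}\le\sigma^*(z)\le C_0\,a^{-\tau(z)},\qquad z\in\D.
\end{equation}
Indeed, for $n<\tau(z)$ we use $\abs{\varphi_n(z)}<1$, and for $n\ge\tau(z)$ we apply \eqref{eq:C0} to $w=\varphi_{\tau(z)}(z)$.

If $\varphi$ is not univalent, an orbit may fall on the origin after many steps, and \eqref{eq:pointwise} cannot be reversed. The next result shows that it can be reversed in the mean, on every circle. The proof passes from \eqref{eq:hardy-stein} to the circular means of a counting function, as is done for the Green function of a domain in \cite[Section 3]{BCZ}.

\begin{proposition}\label{prop:entrance}
Let $0<p<+\infty$. There is $C=C(\varphi,p)$ such that
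$$\int_\T a^{-p\tau(r\zeta)}\,dm(\zeta)\le C\,M_p^p(r,\sigma),\qquad 1/2\le r<1.$$
\end{proposition}
\begin{proof}
Let $R=\{w:\delta/2<\abs{w}<\delta\}$ and $U_n=\varphi_n^{-1}(R)$. Since $\sigma=\lambda^{-n}\sigma\circ\varphi_n$, it follows from \eqref{eq:local} that
$$\frac\delta4\,a^{-n}\le\abs{\sigma}\le2\delta\,a^{-n}\qquad\text{on }U_n.$$
Hence no point lies in more than $1+\log8/\log(1/a)$ of the sets $U_n$. Also by \eqref{eq:local}, on $U_n$ we have
$$\abs{\sigma}^{p-2}\abs{\sigma'}^2=a^{-np}\abs{\sigma\circ\varphi_n}^{p-2}\abs{\sigma'\circ\varphi_n}^2\abs{\varphi_n'}^2\ge c\,a^{-np}\abs{\varphi_n'}^2.$$
We insert this in \eqref{eq:hardy-stein}, substitute $w=\varphi_n(z)$, and use \eqref{eq:cartan}:
\begin{align*}
M_p^p(r,\sigma)&\ge c\sum_{n\ge0}a^{-np}\int_{U_n}\abs{\varphi_n'(z)}^2\log^+\frac r{\abs{z}}\,dA(z)\\
&=c\sum_{n\ge0}a^{-np}\int_RN_{\varphi_n}(r,w)\,dA(w)\\
&=2\pi c\sum_{n\ge0}a^{-np}\int_{\delta/2}^\delta t\int_\T\log^+\frac{\abs{\varphi_n(r\zeta)}}t\,dm(\zeta)\,dt.
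\end{align*}
If $t\le\delta$ and $r\zeta\in E_n$, the last logarithm is at least $\log2$. Therefore,
\begin{equation}\label{eq:series-circle}
M_p^p(r,\sigma)\ge c\sum_{n\ge0}a^{-np}\,m(\{\zeta:r\zeta\in E_n\}).
\end{equation}
On the other hand,
\begin{equation}\label{eq:layer}
a^{-p\tau}\le1+a^{-p}\sum_{n\ge0}a^{-np}\,\mathbf 1_{E_n}.
\end{equation}
The result follows from \eqref{eq:series-circle}, \eqref{eq:layer}, and $M_p(r,\sigma)\ge1/2$.
\end{proof}

\begin{corollary}\label{cor:convergence}
Let $0<p<+\infty$.\\
{\rm (a)} $M_p(r,\sigma^*)\le C\,M_p(r,\sigma)$ for $1/2\le r<1$.\\
{\rm (b)} If $\omega$ is a finite positive measure on $[0,1)$ and $\int M_p^p(r,\sigma)\,d\omega(r)<+\infty$, then
$$\lim_{n\to\infty}\int M_p^p(r,\varphi_n/\lambda^n-\sigma)\,d\omega(r)=0.$$
{\rm (c)} $\sigma\in A^p_\alpha$ if and only if $\sum_na^{-np}A_\alpha(E_n)<+\infty$.
\end{corollary}
\begin{proof}
Part (a) follows from \eqref{eq:pointwise} and Proposition \ref{prop:entrance}. The function $\sigma^*$ is bounded for $\abs{z}\le1/2$, and $\abs{\varphi_n/\lambda^n-\sigma}\le2\sigma^*$. So (b) follows from (a) by dominated convergence.

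For (c), note that \eqref{eq:series-circle} holds for all $r\in(0,1)$. Integrating it in $r$ shows that the series converges if $\sigma\in A^p_\alpha$. The converse follows from \eqref{eq:pointwise} and \eqref{eq:layer}.
\end{proof}


\section{Estimates for the essential norm}\label{sec:essential}
In this section, $F\colon\D\to\D$ is a non-constant holomorphic map with $F(0)=0$, and $C_F$ acts on $A^2_\alpha$. The constants depend only on $\alpha$. This is important, since we will take $F=\varphi_n$.

The first lemma is a form of the infinitesimal Carleson property of Li, Queff\'elec, and Rodr\'iguez-Piazza \cite{LQR}. We give a direct proof.

\begin{lemma}\label{lemma:mass}
$\norm{C_F}_e^2\le C\,A_\alpha(\{\abs{F}>1/4\})$.
\end{lemma}
\begin{proof}
Let $\Gamma=\{\abs{F}=1/2\}$. Choose a maximal, possibly empty, subset $\{u_j\}$ of $\Gamma$ whose points are at mutual hyperbolic distance at least $1$. The disks $\Delta(u_j)$ are pairwise disjoint. Since
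$$\rho(0,1/2)-\rho(0,1/4)=\log(9/5)>1/2,$$
the Schwarz--Pick lemma shows that $\abs{F}>1/4$ on each of them. By \eqref{eq:submean} with $f=1$,
\begin{equation}\label{eq:sum-uj}
\sum_j(1-\abs{u_j})^\gamma\le C\,A_\alpha(\{\abs{F}>1/4\}).
\end{equation}

Suppose that $\abs{F(z)}>1/2$. The segment $[0,z]$ contains a point $u\in\Gamma$, and by maximality $\rho(u,u_j)<1$ for some $j$. Then
$$\abs{1-\overline{u_j}z}\le\abs{1-\overline uz}+\abs{u-u_j}\le1-\abs{u}^2+\abs{u-u_j}\le C_1(1-\abs{u_j}),$$
with an absolute constant $C_1$. Thus the sets
$$S_j=\{z\in\D:\abs{1-\overline{u_j}z}\le C_1(1-\abs{u_j})\}$$
cover $\{\abs{F}>1/2\}$. Let $f\in A^2_\alpha$. We apply \eqref{eq:jacobian} to $f\circ F$, and then \eqref{eq:subordination} with $G=F\circ T_{u_j}$, for which $\abs{G(0)}=1/2$. This gives
$$\int_{S_j}\abs{f\circ F}^2\,dA_\alpha\le C(1-\abs{u_j})^\gamma\norm{f\circ F\circ T_{u_j}}^2\le C(1-\abs{u_j})^\gamma\norm{f}^2.$$
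Summing over $j$ and using \eqref{eq:sum-uj}, we obtain
$$\norm{f\circ F}^2\le\max_{\abs{w}\le1/2}\abs{f(w)}^2+C\,A_\alpha(\{\abs{F}>1/4\})\norm{f}^2.$$
Let $X_k$ be the subspace of functions in $A^2_\alpha$ that vanish to order at least $k$ at the origin. The maximum above tends to $0$ as $k\to\infty$, uniformly over the unit ball of $X_k$. Since $X_k$ has finite codimension, $\norm{C_F}_e$ is at most the norm of $C_F$ on $X_k$. The lemma follows by letting $k\to\infty$.
\end{proof}

The lower estimate in the next lemma is obtained by the usual kernel test; compare \cite[Chapter 3]{CM} and \cite{KM}.

\begin{lemma}\label{lemma:atoms}
$c\,\Lambda_\gamma(F)\le\norm{C_F}_e^2\le C\,\Lambda_\gamma(F)$.
\end{lemma}
\begin{proof}
Fix $\zeta\in\T$. The functions $k_r(z)=(1-r^2)^{\gamma/2}(1-r\overline\zeta z)^{-\gamma}$ have norm $1$ and tend weakly to $0$ as $r\to1^-$. Hence $\norm{C_F}_e\ge\limsup_{r\to1^-}\norm{k_r\circ F}$. Let $\xi_1,\dots,\xi_N$ be distinct atoms of $\nu_\zeta$, and set
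$$v_j=\left(1-\frac{1-r}{\abs{F'(\xi_j)}}\right)\xi_j.$$
By the Julia--Carath\'eodory theorem, $1-\overline\zeta F(v_j)=(1+o(1))(1-r)$ as $r\to1^-$. It follows that
$$(1-\abs{v_j})^\gamma\abs{k_r(F(v_j))}^2\longrightarrow2^{-\gamma}\abs{F'(\xi_j)}^{-\gamma}.$$
The disks $\Delta(v_j)$ are disjoint when $r$ is close to $1$. By \eqref{eq:submean}, we get $\norm{C_F}_e^2\ge c\sum_{j=1}^N\abs{F'(\xi_j)}^{-\gamma}$. This proves the first inequality.

For the second, let $L$ be the upper limit in Theorem \ref{thm:shapiro}. Choose a sequence $w_k\to\zeta\in\T$ along which it is attained. Arrange the preimages $z_j(w_k)$ by non-decreasing modulus, and put
$$t_{k,j}=\frac{\log\abs{z_j(w_k)}}{\log\abs{w_k}},$$
with $t_{k,j}=0$ if there are fewer than $j$ preimages. By \eqref{eq:littlewood} at $z=0$, we have $\sum_jt_{k,j}\le1$. Since $t_{k,j}$ is non-increasing in $j$, it follows that $t_{k,j}\le1/j$.

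After passing to a diagonal subsequence, we may assume that $t_{k,j}\to t_j$ for each $j$, and that $z_j(w_k)\to\xi_j$ whenever $t_j>0$. Here $\xi_j\in\T$, because $\abs{z_j(w_k)}\ge\abs{w_k}$. As $\gamma>1$, dominated convergence gives $L=\sum_jt_j^\gamma$.

For fixed $z\in\D$, we have $g(z,u)/\log(1/\abs{u})\to\Pi(z,\xi)$ as $u\to\xi\in\T$. Divide \eqref{eq:littlewood}, with $w=w_k$, by $\log(1/\abs{w_k})$ and let $k\to\infty$. Fatou's lemma yields
$$\sum_{t_j>0}t_j\,\Pi(z,\xi_j)\le\Pi(F(z),\zeta),\qquad z\in\D.$$
The difference of the two sides is a non-negative harmonic function. By \eqref{eq:clark} and the uniqueness of the Herglotz representation, $\sum_{\xi_j=\xi}t_j\le\nu_\zeta(\{\xi\})$ for every $\xi\in\T$. Consequently,
$$L=\sum_jt_j^\gamma\le\sum_{\xi}\Bigl(\sum_{\xi_j=\xi}t_j\Bigr)^\gamma\le\sum_\xi\nu_\zeta(\{\xi\})^\gamma\le\Lambda_\gamma(F).$$
Theorem \ref{thm:shapiro} completes the proof.
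\end{proof}


\section{Proof of Theorem \ref{thm:bergman}}\label{sec:proof1}
Write $r_e=r_e(C_\varphi;A^2_\alpha)$. We first identify $r_e^2$ as the rate at which the sets $E_n$ shrink. The proof of part (b) follows the method used by Bourdon and Shapiro \cite{BS} for Hardy spaces.

\begin{lemma}\label{lemma:rate}
{\rm (a)} $A_\alpha(E_n)\ge c\,r_e^{2n}$ for all $n\ge1$.\\
{\rm (b)} $\limsup_nA_\alpha(E_n)^{1/n}\le r_e^2$.
\end{lemma}
\begin{proof}
(a) Since $2\delta\le1/4$, we have $\{\abs{\varphi_n}>1/4\}\subset E_n$. Also, $C_\varphi^n=C_{\varphi_n}$. By \eqref{eq:re} and Lemma \ref{lemma:mass},
$$r_e^{2n}\le\norm{C_{\varphi_n}}_e^2\le C\,A_\alpha(E_n).$$

(b) Fix $k\ge1$. The subspace $X_k$ from the proof of Lemma \ref{lemma:mass} is invariant under $C_\varphi$. Let $V$ be the restriction of $C_\varphi$ to it. Since $V^n$ is a compression of $C_\varphi^n$, we have $r_e(V)\le r_e$.

If an eigenfunction of $V$ has a zero of order $j\ge k$ at the origin, comparing the leading Taylor coefficients shows that its eigenvalue is $\lambda^j$. Hence the spectral radius of $V$ is at most $\max\{r_e,a^k\}$. Applying $V^n$ to $z^k$, whose norm is at most $1$, we get
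$$(2\delta)^{2k}A_\alpha(E_n)\le\norm{(\varphi_n)^k}^2\le\norm{V^n}^2.$$
Thus $\limsup_nA_\alpha(E_n)^{1/n}\le\max\{r_e^2,a^{2k}\}$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bergman}]
By Corollary \ref{cor:convergence}(b), (a) implies (b). The converse is clear, since the functions $\varphi_n/\lambda^n$ are bounded.

By Corollary \ref{cor:convergence}(c), condition (a) is equivalent to the convergence of
$$\sum_na^{-np}A_\alpha(E_n).$$
If $a^p>r_e^2$, the series converges by Lemma \ref{lemma:rate}(b) and the root test. If $a^p\le r_e^2$, Lemma \ref{lemma:rate}(a) shows that its terms are bounded below by a positive constant, so it diverges. Hence (a) and (c) are equivalent.

Finally, apply Lemma \ref{lemma:atoms} to $F=\varphi_n$, take $n$-th roots, and use \eqref{eq:re}. We obtain $r_e^2=e^{P(\alpha+2)}$, so (c) and (d) are equivalent.
\end{proof}

\begin{remark}
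Condition (d) has no analogue for $H^p$ with $\gamma=1$. Let $\varphi$ be an inner Schr\"oder map with no finite angular derivative. For example, multiply by $z$ a Blaschke product that has no finite angular derivative and does not vanish at $0$; see \cite[Chapter 10]{Shapiro-Book}. Then all the sums in Definition \ref{def:pressure} are empty. So $\sigma$ belongs to every $A^p_\alpha$, although it is in no Hardy space.
\end{remark}


\section{Proof of Theorem \ref{thm:means}}\label{sec:proof2}
Fix $p$. For $s\ge0$, let $r(s)=\tanh(s/2)$, so that $\rho(0,r(s))=s$ and
\begin{equation}\label{eq:rs}
e^{-s}\le1-r(s)\le2e^{-s}.
\end{equation}
Set $I(s)=M_p^p(r(s),\sigma)$, which is an increasing function of $s$. We will show that it is essentially submultiplicative. The first step is to estimate $\sigma$ on hyperbolic circles with arbitrary center.

\begin{lemma}\label{lemma:recenter}
For $z\in\D$ and $t\ge0$,
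$$\int_\T\abs{\sigma(T_z(r(t)\eta))}^p\,dm(\eta)\le3\,a^{-p\tau(z)}I(t+2).$$
\end{lemma}
\begin{proof}
Let $n=\tau(z)$ and $F=\varphi_n\circ T_z$. Then $\sigma\circ T_z=\lambda^{-n}\sigma\circ F$ and $\abs{F(0)}\le1/4$. In particular, $\rho(0,F(0))<1$. By the Schwarz--Pick lemma, $F$ maps the closed disk of radius $r(t)$ into the open disk of radius $R=r(t+2)$. Note that $R>1/2$.

Let $h$ be the harmonic function in $\abs{w}<R$ with boundary values $\abs{\sigma}^p$. Then $\abs{\sigma}^p\le h$ and $h(0)=I(t+2)$. By the mean value property of $h\circ F$ and Harnack's inequality,
$$M_p^p(r(t),\sigma\circ F)\le h(F(0))\le\frac{R+1/4}{R-1/4}\,h(0)\le3\,I(t+2).\qedhere$$
\end{proof}

\begin{lemma}\label{lemma:submult}
There is $K=K(\varphi,p)>0$ such that
$$I(s+t+5)\le K\,I(s+5)\,I(t+5),\qquad s,t\ge0.$$
\end{lemma}
\begin{proof}
Let $x=r(s+5)$ and $y=r(t+3)$. Apply Lemma \ref{lemma:recenter} at $z=x\zeta$, with $t+3$ in place of $t$, and integrate over $\zeta\in\T$. Since $T_{x\zeta}(w)=\zeta\,T_x(\overline\zeta w)$, Fubini's theorem and Proposition \ref{prop:entrance} give
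\begin{equation}\label{eq:convolution}
\int_\T M_p^p(\abs{T_x(y\eta)},\sigma)\,dm(\eta)\le C\,I(s+5)\,I(t+5).
\end{equation}
Suppose that $\operatorname{Re}\eta\ge0$. Then
$$1-\abs{T_x(y\eta)}^2=\frac{(1-x^2)(1-y^2)}{\abs{1+xy\eta}^2}\le(1-x^2)(1-y^2).$$
Write $\abs{T_x(y\eta)}=r(u)$. Since $1-r(u)^2=\cosh^{-2}(u/2)$, we find that
$$e^{u/2}\ge\cosh\frac u2\ge\cosh\frac{s+5}2\,\cosh\frac{t+3}2\ge\frac14\,e^{(s+t+8)/2}.$$
Hence $u\ge s+t+8-2\log4>s+t+5$. As $I$ is increasing, the left side of \eqref{eq:convolution} is at least $\frac12I(s+t+5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:means}]
By Lemma \ref{lemma:submult}, the increasing function $f(s)=\log(K\,I(s+5))$ is subadditive on $[0,+\infty)$. By Fekete's lemma,
$$\beta:=\lim_{s\to+\infty}\frac{f(s)}s=\inf_{s>0}\frac{f(s)}s\in[0,+\infty).$$
Together with \eqref{eq:rs}, this shows that the limit in the statement exists and equals $\beta$. It also shows that $I(s+5)\ge e^{\beta s}/K$ for $s>0$. Using \eqref{eq:rs} for $r>r(5)$, and $M_p(r,\sigma)\ge1/2$ for $1/2\le r\le r(5)$, we obtain
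$$M_p^p(r,\sigma)\ge c\,(1-r)^{-\beta},\qquad 1/2\le r<1.$$

It remains to identify $\beta$. The limit and the lower bound imply that $\sigma\in A^p_\alpha$ if and only if $\beta<\alpha+1$. Comparing with Theorem \ref{thm:bergman}, for every $x>0$ we get
$$\beta<x\quad\Longleftrightarrow\quad P(1+x)<p\log a.$$
Thus $\beta=\beta(p)$. If $\beta>0$, then $P$ is not identically $-\infty$, and so it is continuous; see Subsection \ref{subsec:clark}. The last equivalence then gives $P(1+\beta)=p\log a$.
\end{proof}

\begin{remark}
Let $\varphi$ be a finite Blaschke product, and let $d$ and $D$ be the minimum and the maximum of $\abs{\varphi'}$ on $\T$. Then $1<d\le D<+\infty$. The Clark measures of $\varphi_n$ are purely atomic, with masses between $D^{-n}$ and $d^{-n}$. Hence $-x\log D\le P(1+x)\le-x\log d$. So $\beta(p)$ is positive for every $p>0$, and
$$\frac{p\log(1/a)}{\log D}\le\beta(p)\le\frac{p\log(1/a)}{\log d}.$$
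\end{remark}


\section{Proof of Theorem \ref{thm:universal}}\label{sec:proof3}
\begin{proof}[Proof of Theorem \ref{thm:universal}]
(a) Let $\nu_\zeta$ be a Clark measure of $\varphi$. Comparing the terms of first order at $z=0$ in \eqref{eq:clark}, we find that $\int\overline\xi\,d\nu_\zeta(\xi)=\lambda\overline\zeta$. If $\nu_\zeta$ has an atom of mass $t$, it follows that $a\ge t-(1-t)$, that is, $t\le\kappa$.

Let $t$ be the largest mass of an atom, or $0$ if there are no atoms, and let $S=\sum_\xi\nu_\zeta(\{\xi\})^\gamma$. If $1-\kappa\le t\le\kappa$, then by convexity,
$$S\le t^\gamma+(1-t)^\gamma\le\kappa^\gamma+(1-\kappa)^\gamma.$$
If $t<1-\kappa$, then, since $\kappa>1/2$,
$$S\le(1-\kappa)^{\gamma-1}=\kappa(1-\kappa)^{\gamma-1}+(1-\kappa)^\gamma\le\kappa^\gamma+(1-\kappa)^\gamma.$$
By \eqref{eq:Lambda-atoms} and \eqref{eq:P-one-step}, we conclude that $e^{P(\gamma)}\le\kappa^\gamma+(1-\kappa)^\gamma$. Now (a) follows from \eqref{eq:balpha}. For $\gamma=2$, the upper bound for $e^{P(\gamma)}$ equals $(1+a^2)/2$.

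(b) Let $P_B$ be the pressure of $B$. Since $B(1)=1$ and $B'(1)=1/\kappa$, we have $\Lambda_\gamma(B_n)\ge\kappa^{n\gamma}$. Each Clark measure of $B_n$ consists of $2^n$ atoms of total mass $1$, so Jensen's inequality gives $\Lambda_\gamma(B_n)\ge2^{n(1-\gamma)}$. Therefore,
$$\max\{\gamma\log\kappa,\ (1-\gamma)\log2\}\le P_B(\gamma)\le\log\left(\kappa^\gamma+(1-\kappa)^\gamma\right).$$
As $a\to0^+$, both bounds tend to $(1-\gamma)\log2$. As $a\to1^-$, both are asymptotic to $-\gamma(1-\kappa)$, because $\gamma>1$. In view of \eqref{eq:balpha}, this proves (b).
\end{proof}

\begin{remark}\label{remark:number}
The Bergman number of $\sigma$, introduced in \cite{KK}, is $\berg(\sigma)=\sup_{\alpha>-1}\berg_\alpha(\sigma)/(\alpha+2)$. By \eqref{eq:balpha} and \eqref{eq:chi}, it equals $\chi/\log(1/a)$. The bound $t\le\kappa$ in the previous proof gives $\chi\ge\log(1/\kappa)$, with equality for $B$. So $B$ has the smallest Bergman number among the Schr\"oder maps with $\abs{\lambda}=a$. This limiting case depends only on the maximum modulus of $\sigma$ and should be compared with \cite{Bourdon}.
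\end{remark}


\section{Open problems}\label{sec:problems}
Theorem \ref{thm:universal}(b) and Remark \ref{remark:number} show that the quadratic Blaschke product is extremal in three limiting regimes. We do not know whether it is always extremal.

\begin{problem}
Is it true that $P(\gamma)\le P_B(\gamma)$ for every $\gamma>1$ and every Schr\"oder map with $\abs{\lambda}=a$?
\end{problem}

By Theorem \ref{thm:means}, a description of the possible growth exponents of Koenigs maps reduces to the following question.

\begin{problem}
Which convex functions on $(1,+\infty)$ occur as the pressure of a Schr\"oder map? Which of them occur for inner functions?
\end{problem}

\end{document}
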